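\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\TT}{\mathbb T^2_{2\pi}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diver}{\operatorname{div}}

\begin{document}
\title{A Short Proof that Curvature Can Increase Turbulent Flame Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran, Xin and Yu showed that Markstein curvature can raise the effective flame speed of the G-equation in a three-dimensional shear flow. We give a short proof of their theorem, including the existence and positivity of the derivative at zero Markstein number. We use an explicit flow with exactly one closed characteristic, which is straight. The derivative is then a quotient of two one-dimensional integrals whose signs can be read off directly.
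\end{abstract}

\maketitle

\section{Introduction}

In the G-equation model, a flame carried by a fluid with velocity $V$ is the zero level set of a solution to
\[
G_t+\Bigl(1-d\,\diver\frac{DG}{|DG|}\Bigr)_+|DG|+V\cdot DG=0 .
\]
The Markstein number $d\ge0$ measures how the local burning rate responds to curvature \cite{M1951}. For periodic $V$, the large-scale speed of an initially planar front, when it exists, is called the turbulent flame speed.

For planar shear flows, Lyu, Xin and Yu \cite{LXY2018} proved that this speed decreases with $d$. The three-dimensional case was raised in \cite[Question~8]{XYR2024} and settled by Tran, Xin and Yu \cite{TXY2026}, who found a counterexample. This note gives a simpler proof of their theorem.

Let $\T^2=\R^2/\Z^2$, $f\in C^\infty(\T^2)$ and $V=(0,0,f(x_1,x_2))$. In the direction $(p,1)$, with $p\in\R^2$, the cell problem without the cutoff $(\cdot)_+$ reads
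\begin{equation}\label{eq:cell}
\left(1-d\,\diver\frac{p+Dv_d}{\sqrt{1+|p+Dv_d|^2}}\right)\sqrt{1+|p+Dv_d|^2}+f(x)=c(d)
\qquad\text{in }\T^2 .
\end{equation}
For each $d\ge0$ there is exactly one constant $c(d)$ for which \eqref{eq:cell} has a continuous periodic viscosity solution $v_d$. See \cite{LS2005} and \cite[Section~3]{MMTXY2025} for $d>0$, and \cite[Chapter~4]{T2021} for $d=0$. This fact, which defines $c(d)$, is the only result that we use without proof.

\begin{theorem}[Tran--Xin--Yu \cite{TXY2026}]\label{theo:main}
Let $p=(2,2)$. Some $f\in C^\infty(\T^2)$ has the following three properties:

{\rm(i)} $\max_{\T^2}f<0$;

{\rm(ii)} $c(0)=0$;

{\rm(iii)} $c(d)/d$ converges to a finite positive limit as $d\to0^+$.
\end{theorem}

\begin{remark}
For small $d>0$ we then have $c(d)>0>\max f$. The first factor in \eqref{eq:cell} is therefore positive and the cutoff has no effect. So $c(d)$ is the turbulent flame speed, and it exceeds $c(0)$.
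\end{remark}

\begin{remark}
After a change of constants, the proof applies to every $p\neq0$. The details are in Appendix~\ref{sec:directions}.
\end{remark}

\subsection*{Relation to the original proof}
Three ideas are taken from \cite{TXY2026}: prescribing a smooth inviscid corrector $v$ and defining $f$ from it, testing \eqref{eq:cell} with $v+d\psi$, and looking for a closed characteristic on which the curvature term has negative average. The second is a form of Evans's perturbed test function method \cite{E1989}.

The simplification comes from a different choice of $v$. In \cite{TXY2026}, closed characteristics fill the torus and their averages differ. That proof solves a transport equation along all of them in adapted coordinates, and selects the extremal one by a second perturbation of size $\sqrt d$. It obtains the sign by expanding an integral over an implicitly defined orbit to third order in a small amplitude. Here there is only one closed characteristic, so there is nothing to select, and the same first-order test gives both bounds. That characteristic is straight, so the sign needs no expansion. Unlike the flow in \cite{TXY2026}, ours is not close to a constant; the theorem does not ask for this.

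\section{Ideas Leading to the Proof}

This section is motivation, and the proof does not depend on it. Let $u=p\cdot x+v$, where $v$ is a smooth corrector for $d=0$, and set
\begin{equation}\label{eq:Wg}
W=\frac{Du}{\sqrt{1+|Du|^2}},\qquad
g=\sqrt{1+|Du|^2}\,\diver W=\Delta u-\frac{Du\cdot D^2u\,Du}{1+|Du|^2}.
\end{equation}
As observed in \cite{TXY2026}, formal differentiation of \eqref{eq:cell} at $d=0$ gives $W\cdot D\psi-g=c'(0)$. One therefore expects $c'(0)$ to be a time average of $-g$ along the characteristics, that is, the orbits of $W$. We arrange that all these averages agree, by making every orbit approach the same closed orbit in both time directions.

Take the period to be $2\pi$, and suppose that $u=U(x_1)+\frac12b(x_1)x_2^2+O(x_2^3)$ with $q=U'>0$. The circle $\{x_2=0\}$ is a closed orbit, and nearby orbits satisfy $dx_2/dx_1=(b/q)x_2+O(x_2^2)$. The circle can attract on one side and repel on the other only if
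\[
\int_0^{2\pi}\frac bq\,dx_1=0,
\qquad\text{whereas along it}\qquad
\oint g\,dt=\int_0^{2\pi}\sqrt{1+q^2}\;\frac bq\,dx_1 .
\]
Because of the weight $\sqrt{1+q^2}$, the second integral can be negative while the first vanishes: take $q=2+\cos x_1$ and $b/q=-\cos x_1$. A term $2(x_2-\sin x_2)$ in $u$ then pushes all other orbits around the torus, from one side of the circle to the other.

\subsection*{Connection with unique ergodicity}
The resulting flow has a single invariant probability measure. For such flows it is classical that time averages converge uniformly (see \cite{O1952}), so that transport equations can be solved approximately. Lemma~\ref{lem:limit} is an elementary version of this principle. For the role of closed orbits in vanishing-viscosity limits, see \cite{AIPS2005}.

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

We work on $\TT=\R^2/(2\pi\Z)^2$. This suffices: if $v_d$ is a $2\pi$-periodic solution of \eqref{eq:cell}, then $v_d(2\pi x)/(2\pi)$ is a $1$-periodic solution with the same constant, for the flow $f(2\pi x)$ and the Markstein number $d/(2\pi)$. The limit in (iii) is just multiplied by $2\pi$.

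Given $v\in C^\infty(\TT)$, put
\[
u=p\cdot x+v,\qquad f=-\sqrt{1+|Du|^2},
\]
and define $W$ and $g$ by \eqref{eq:Wg}. The functions $f$, $W$ and $g$ are smooth and periodic.

\begin{lemma}\label{lem:test}
We have $c(0)=0$, and every $\psi\in C^\infty(\TT)$ satisfies
\[
\min\,(W\cdot D\psi-g)\le\liminf_{d\to0^+}\frac{c(d)}d\le\limsup_{d\to0^+}\frac{c(d)}d\le\max\,(W\cdot D\psi-g).
\]
\end{lemma}

\begin{proof}
For $\phi\in C^\infty(\TT)$, let $H_d[\phi]$ be the left side of \eqref{eq:cell} with $\phi$ in place of $v_d$. By the definition of a viscosity solution, $H_d[\phi]\le c(d)$ at a maximum point of $v_d-\phi$, and $H_d[\phi]\ge c(d)$ at a minimum point. Thus
\[
\min H_d[\phi]\le c(d)\le\max H_d[\phi].
\]
The first claim follows from $H_0[v]=0$. The second follows from Taylor's formula, which gives, uniformly on the torus,
\[
H_d[v+d\psi]=\sqrt{1+|Du+dD\psi|^2}+f-d\bigl(g+O(d)\bigr)=d\,(W\cdot D\psi-g)+O(d^2).\qedhere
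\]
\end{proof}

Let $\Gamma$ be the circle $\{x_2=0\}$ in $\TT$.

\begin{lemma}\label{lem:limit}
Let $\lambda\in\R$, and assume the following.

{\rm(a)} There are $z\in C^\infty(\TT\setminus\Gamma)$ and constants $m,M>0$ such that $m\le W\cdot Dz\le M$, and $|z(x)|\to\infty$ as $x\to\Gamma$.

{\rm(b)} There is $\psi\in C^\infty(\TT)$ such that $W\cdot D\psi-g=\lambda$ on $\Gamma$.

\noindent Then $c(d)/d\to\lambda$ as $d\to0^+$.
\end{lemma}

\begin{proof}
Put $h=W\cdot D\psi-g-\lambda$ and fix $\varepsilon>0$. By (b), the compact set $E=\{|h|\ge\varepsilon\}$ misses $\Gamma$, so $|z|\le R$ on $E$ for some $R>0$. Choose $\chi\in C_c^\infty(\R)$ with
\[
\chi'\ge\frac{\max|h|}{m}\quad\text{on }[-R,R],
\qquad
\chi'\ge-\frac{\varepsilon}{M}\quad\text{on }\R .
\]
(Take for $\chi'$ a tall bump covering $[-R,R]$, minus a low, wide bump in $(R,\infty)$ with the same integral.)

The function $w=\chi(z)$ vanishes near $\Gamma$, so it extends smoothly to $\TT$. Since $W\cdot Dw=\chi'(z)\,W\cdot Dz$ off $\Gamma$, we have $W\cdot Dw\ge|h|$ on $E$ and $W\cdot Dw\ge-\varepsilon$ everywhere. Hence $W\cdot Dw\ge|h|-2\varepsilon$ on $\TT$, which gives
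\[
W\cdot D(\psi+w)-g\ge\lambda-2\varepsilon,
\qquad
W\cdot D(\psi-w)-g\le\lambda+2\varepsilon .
\]
Apply Lemma~\ref{lem:test} to $\psi+w$ and to $\psi-w$, and then let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $u$ from \eqref{eq:u} below. Item (i) holds because $f\le-1$, and (ii) is part of Lemma~\ref{lem:test}. By Lemma~\ref{lem:example}, conditions (a) and (b) hold with $\lambda>0$, so Lemma~\ref{lem:limit} gives (iii).
\end{proof}

\section{An example with a single closed orbit}\label{sec:example}

Let $q(t)=2+\cos t$ and $S(t)=\sqrt{1+q(t)^2}$, and define
\begin{equation}\label{eq:u}
u(x)=2x_1+\sin x_1+2(x_2-\sin x_2)-q(x_1)\cos x_1\,(1-\cos x_2).
\end{equation}
Then $v=u-(2,2)\cdot x$ belongs to $C^\infty(\TT)$.

\begin{lemma}\label{lem:example}
For this $u$, conditions {\rm(a)} and {\rm(b)} hold with
\begin{equation}\label{eq:lambda}
\lambda=\int_0^{2\pi}S(t)\cos t\,dt\bigg/\int_0^{2\pi}\frac{S(t)}{q(t)}\,dt>0 .
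\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} For (a), take
\[
z(x)=-e^{-\sin x_1}\cot\frac{x_2}{2}.
\]
This function is smooth on $\TT\setminus\Gamma$, and $|z|\to\infty$ at $\Gamma$. We have
\begin{align*}
u_{x_1}&=q(x_1)+2\sin x_1\,(1+\cos x_1)(1-\cos x_2),\\
u_{x_2}&=2(1-\cos x_2)-q(x_1)\cos x_1\sin x_2,\\
Dz&=\frac{e^{-\sin x_1}}{1-\cos x_2}\,\bigl(\cos x_1\sin x_2,\;1\bigr).
\end{align*}
In the scalar product the two terms containing $q$ cancel, leaving
\begin{equation}\label{eq:identity}
Du\cdot Dz=e^{-\sin x_1}\bigl(2+\sin 2x_1\,(1+\cos x_1)\sin x_2\bigr).
\end{equation}
Now $|\sin2x_1|\,(1+\cos x_1)<2$, because $\sin 2x_1=0$ when $\cos x_1=1$. So $W\cdot Dz=Du\cdot Dz/\sqrt{1+|Du|^2}$ extends to a positive continuous function on the compact torus. This proves (a).

\smallskip
\noindent{\bf Step 2.} On $\Gamma$ we have $Du=(q,0)$, $u_{x_1x_1}=q'$ and $u_{x_2x_2}=-q\cos x_1$. By \eqref{eq:Wg},
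\[
W=\Bigl(\frac qS,\,0\Bigr),\qquad g=\frac{q'}{S^2}-q\cos x_1\qquad\text{on }\Gamma .
\]
For $\psi=\psi(x_1)$, the equation in (b) is therefore
\[
\psi'=\lambda\,\frac Sq-S\cos x_1+\frac{q'}{qS}.
\]
It has a smooth periodic solution if the right side has mean zero. The last term is odd and periodic, so its mean is zero, and the means of the other two cancel by the choice of $\lambda$. This proves (b).

Finally, $S(t)-\sqrt5$ has the same sign as $\cos t$. Hence
\[
\int_0^{2\pi}S(t)\cos t\,dt=\int_0^{2\pi}\bigl(S(t)-\sqrt5\bigr)\cos t\,dt>0,
\]
and so $\lambda>0$.
\end{proof}

\appendix
\section{Other directions of propagation}\label{sec:directions}

We show that Theorem~\ref{theo:main} holds for each $p\ne0$, with $f$ depending on $p$. Lemmas~\ref{lem:test} and~\ref{lem:limit} did not use the value of $p$.

Suppose first that $p_1,p_2>0$. Put $\delta=\sqrt{p_2/p_1}$, $q(t)=\frac{p_1}{2}(2+\cos t)$, $S=\sqrt{1+q^2}$, and
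\begin{align*}
u&=\tfrac{p_1}{2}(2x_1+\sin x_1)+p_2(x_2-\sin x_2)-\delta\,q(x_1)\cos x_1\,(1-\cos x_2),\\
z&=-e^{-\delta\sin x_1}\cot(x_2/2).
\end{align*}
The cancellation in \eqref{eq:identity} occurs again, and
\[
Du\cdot Dz=\tfrac{p_2}{2}\,e^{-\delta\sin x_1}\bigl(2+\sin2x_1\,(1+\cos x_1)\sin x_2\bigr),
\]
which gives (a). On $\Gamma$ we have $W=(q/S,0)$ and $g=q'/S^2-\delta q\cos x_1$. Thus (b) holds with $\lambda$ equal to $\delta$ times the quotient in \eqref{eq:lambda}. This is positive because $S(t)-S(\pi/2)$ has the sign of $\cos t$.

For any $p\neq0$, choose an integer matrix $A$ with $A^TA=k^2I$, $k>0$, such that both entries of $\tilde p=Ap/k$ are positive. A diagonal matrix of signs will do if $p_1p_2\ne0$. Otherwise use such a matrix times $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Let $\tilde f$ be the $2\pi$-periodic flow just constructed for $\tilde p$, and set $f(x)=\tilde f(2\pi Ax)$. If $\tilde v$ solves the cell problem for $\tilde p$ and $\tilde f$ with Markstein number $2\pi kd$, then $\tilde v(2\pi Ax)/(2\pi k)$ solves \eqref{eq:cell} on $\T^2$ with the same constant. Properties (i)--(iii) follow.

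\end{document}
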